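\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tp}{\mathrm{top}}

\title{Nearly Optimal Algorithms for Markov Decision Processes with Low Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the maximal end-component decomposition and almost-sure reachability for Markov decision processes with $n$ states and $m$ edges, given with a tree decomposition of width $k$. Chatterjee and Łącki solved both problems in time $O(nk^{2.38}2^k)$ and in time $O(mk\log n)$. We give a Las Vegas algorithm with expected running time $O(nk\log^2k\log\log k)$, which matches the lower bound $\Omega(nk)$ up to a factor polylogarithmic in $k$. We also give deterministic algorithms with running times $O(nk+nk^2/\sqrt{\log n})$ and $O(mk\log k)$. Each bound also covers any sequence of deletions of player-1 edges. For constant treewidth, the amortized time per deletion thus drops from logarithmic to constant.
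\end{abstract}

\section{Introduction}
In this work we determine the complexity of two graph problems from probabilistic verification as a function of the number of states and the treewidth, up to a factor polylogarithmic in the treewidth. We first recall the model and the problems.

\smallskip\noindent{\bf Markov decision processes and qualitative analysis.}
In a \emph{Markov decision process (MDP)}, the successor of some states is chosen by a controller, called player~1, and the successor of the other states is random. Qualitative analysis asks from which states player~1 can satisfy a specification, typically a parity objective, with probability~1~\cite{CY95,dA97}. The answer depends only on the graph of the MDP.

\smallskip\noindent{\bf Core algorithmic problems.}
Qualitative analysis reduces to two tasks~\cite{CH11}. One is the decomposition into \emph{maximal end-components (MECs)}, which are the analogue for MDPs of strongly connected components (SCCs). The other is the computation of the \emph{almost-sure reachability (ASR) set} of a target.

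\smallskip\noindent{\bf Dynamic algorithms.}
A decremental algorithm keeps the answer up to date while choices of player~1 are removed. We measure its total time, including preprocessing, so that every decremental bound is also a static one.

\smallskip\noindent{\bf Previous results.}
Let $n$ be the number of states and $m$ the number of edges. Given a tree decomposition of width $k$, Chatterjee and Łącki~\cite{CL13} solve both problems in time $O(nk^{2.38}2^k)$, and decrementally in time $O(mk\log n)$. For general MDPs, Chatterjee and Henzinger~\cite{CH14} obtained the static bound $O(\min(m^{1.5},n^2))$. Chatterjee, Dvořák, Henzinger and Svozil~\cite{CDHS19} obtained expected time $O(m\log^4n)$, also decrementally, from the SCC algorithm of Bernstein, Probst and Wulff-Nilsen~\cite{BPW19}. The SCC algorithm of van den Brand et al.~\cite{vdB24} gives deterministic time $m^{1+o(1)}$ in the same way. The only one of these bounds that is linear in $n$ for fixed $k$ is static and exponential in $k$.

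\smallskip\noindent{\bf Our contributions.}
We work on the word RAM and assume, as in~\cite{CL13}, that a tree decomposition is given. It is first put into a compact form of size $O(n)$. This takes $O(nk)$ time, which is not counted in the bounds stated in terms of $m$. The following bounds hold for both problems, static and decremental.
\begin{enumerate}
\item Our main result is a Las Vegas algorithm with expected running time
\[O(nk\log^2k\log\log k)\]
for every $k$ (Theorem~\ref{thm:main}). Time $\Omega(nk)$ is necessary. A variant runs in expected time $O(m\log n\log^2k\log\log k)$.
\item We give a deterministic algorithm with running time $O(nk+nk^2/\sqrt{\log n})$ (Theorem~\ref{thm:small}). This is the optimal $O(nk)$ when $k=O(\sqrt{\log n})$.
\item For sparse MDPs we give a deterministic algorithm with running time $O(mk\log k)$, and with running time $O(m)$ when $k\le\log^{1/4}n$ (Theorem~\ref{thm:sparse}).
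\end{enumerate}
The main result combines two algorithms. For small $k$ we express strong connectivity by a monotone acyclic system of Boolean matrix products, three for each bag. Under deletions, each entry of the system changes at most once. For large $k$ the products are too expensive, and we use a hierarchy in the style of~\cite{BPW19}. We interleave it with the separators of the tree decomposition, so that all logarithmic factors but one become logarithms of $k$. The remaining factor $\log n$ is cancelled by handling $\Theta(\log n)$ edges of a bag in one word operation.

\smallskip\noindent{\bf Related works.}
The recurrences of Section~\ref{sec:small} are those of vertex elimination~\cite{RT78}. Similar static computations are known for shortest paths~\cite{CZ00} and for Markov chains~\cite{ACGMP20} of small treewidth. In Section~\ref{sec:large}, the nested separators and the distances measured in separator vertices are due to~\cite{BPW19}, which builds on~\cite{ES81,It88,La13,CHILP16}. Random roots come from~\cite{RZ08}, and the rule for growing balls is Seymour's~\cite{Se95}. Tabulating small pieces of a graph is familiar from decremental connectivity~\cite{LS15,HR18}.

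\section{Preliminaries}
We reduce both problems to a problem on graphs, and then describe how the graph is stored. Words have $\Theta(\log n)$ bits and logarithms are binary. We assume $4\le k\le n\le m$. For the randomized bounds, the deletions must not depend on the random bits of the algorithm.

\subsection{MEC decomposition and almost-sure reachability}
For our purposes an MDP is a directed graph $G=(V,E)$ whose vertices are divided into \emph{player-1} and \emph{probabilistic} vertices. A player-1 edge is an edge that leaves a player-1 vertex. A set is \emph{closed} if it contains all successors of its probabilistic vertices.

\paragraph{Maximal end-component decomposition.}
An \emph{end-component} is a closed set $C$ such that $G[C]$ is strongly connected and has an edge. The MECs are the inclusion-maximal end-components, and they are pairwise disjoint. We represent the decomposition by marking the edges that lie inside a MEC. The MECs are the connected components of the marked edges. Explicit identifiers for MECs are discussed in Section~\ref{sec:ext}.

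\paragraph{Almost-sure reachability.}
Given a target set, turn its vertices into player-1 vertices and give each an edge to a new player-1 vertex $s$. The ASR set, with $s$ added, is the largest closed set in which every vertex has a path to $s$ inside the set~\cite[Lemma~1]{CL13}. Now add edges from $s$ to all vertices, including $s$. The set just described becomes the MEC of $s$, so $v$ belongs to it exactly when the edge $sv$ is marked. The construction adds $O(n)$ edges and one vertex to each bag. It is therefore enough to treat MECs.

\paragraph{The SCC problem.}
An edge of a graph $H$ is \emph{internal} if its ends lie in the same SCC. In the \emph{SCC problem}, $H$ starts as $G$ and loses edges in batches. At the start and after each batch we must report the edges that are not internal and have not been reported before. Loops are always internal and can be ignored.

\begin{lemma}[cf.~\cite{CL13,CDHS19}]\label{lem:red}
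An algorithm for the SCC problem yields, with $O(m)$ additional time, a decremental algorithm for the MEC decomposition. The batches, as sets, are determined by the MDP and the requested deletions.
\end{lemma}
\begin{proof}
Forward each requested deletion to $H$. To \emph{discard} a vertex is to delete its out-edges from $H$. As long as some undiscarded probabilistic vertices have a reported out-edge, discard all of them in one batch.

No vertex of an end-component $C$ of the current MDP has been discarded. Indeed, until this happens for the first time, $C$ lies in one SCC of $H$, and so the out-edges of its probabilistic vertices are internal. Conversely, when the loop stops, an SCC of $H$ with an edge contains no discarded vertex and is therefore closed. Hence the edges inside MECs are the internal edges of $H$. \qed
\end{proof}

\subsection{Tree decompositions and bit vectors}
A \emph{tree decomposition} of $G$ is a tree of vertex sets, called \emph{bags}, such that the ends of every edge share a bag and the bags containing any given vertex form a nonempty subtree. Its width is the largest bag size minus one. We call it \emph{compact} if it has $O(n/k)$ bags of size $O(k)$ and maximum degree at most~$3$.

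We use the following result of Frederickson~\cite{Fr97}. A tree with $N$ nodes and maximum degree at most $3$ can be partitioned in linear time into $O(1+N/z)$ subtrees, each of which has at most $z$ nodes and is adjacent to at most three others. It implies the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:compact}
A tree decomposition of width $k$ with $O(n)$ bags can be made compact in $O(nk)$ time.
\end{lemma}

Fix a rooted compact decomposition. Let $\tp(v)$ be the highest bag containing $v$, and let $\nu(v)$ be the number of bags containing $v$. Then $\sum_v\nu(v)=O(n)$. Order $V$ so that $u<v$ whenever $\tp(u)$ is a proper descendant of $\tp(v)$. Then
\begin{equation}\label{eq:top}
\text{if $a<b$ share a bag, then $b\in\tp(a)$,}
\end{equation}
because $\tp(a)$ lies on the path from the shared bag to $\tp(b)$. Each edge is \emph{stored} in the top bag of its smaller end.

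Every bag also numbers its own vertices. Its subsets then become bit vectors of $O(1+k/\log n)$ words. Where $O(nk)$ time is available, we keep the adjacency matrix of the edges stored in each bag, both by rows and by columns. In the randomized algorithms the numberings are uniformly random.

A \emph{watcher} follows the intersection $Y$ of a constant number of bit vectors of one bag, whose bits can only be cleared. It holds the first element of $Y$ and is listed at the bits of that element. Bits are cleared in rounds. After a round, the watchers listed at cleared bits scan forward to the new first element, or announce that $Y$ is empty. The following is a standard argument about random witnesses.

\begin{lemma}\label{lem:watch}
If the sequence of values of $Y$ is independent of the numbering, then the watcher takes expected total time $O(k/\log n+\log k)$.
\end{lemma}
\begin{proof}
The scan never moves back, so it costs $O(1+k/\log n)$ plus $O(1)$ for each element held. List the elements of $Y$ in reverse order of departure, breaking ties by $<$. The $j$-th element can be held only if it is numbered first among the first $j$ elements, which has probability $1/j$. These probabilities sum to $O(\log k)$. \qed
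\end{proof}

\section{Algorithms for MDPs with Small Treewidth}\label{sec:small}
In this section we maintain reachability between all pairs of vertices that share a bag. This solves the SCC problem, since an edge $ab$ is internal exactly when $b$ reaches $a$.

Let $q(a,b)=1$ if $a$ reaches $b$ in $H$; in particular $q(a,a)=1$. For $a\ne b$, let $p(a,b)=1$ if $H$ has a path from $a$ to $b$ whose inner vertices are all smaller than both $a$ and $b$. For each bag $\beta$ define three Boolean matrices indexed by $\beta$. The first is $Q_\beta[a,b]=q(a,b)$. The other two have the entries
\[U_\beta[v,a]=p(v,a),\qquad D_\beta[a,v]=p(a,v)\qquad\text{if $\tp(v)=\beta$ and $v<a$,}\]
and are zero elsewhere.

\begin{lemma}\label{lem:rec}
Let $a\ne b$.
\begin{enumerate}
\item $p(a,b)=1$ if and only if $ab$ is an edge of $H$ or $(D_\beta U_\beta)[a,b]=1$ for some bag $\beta$ containing $a$ and $b$.
\item If $a<b$ share a bag and $\beta=\tp(a)$, then $q(a,b)=(U_\beta Q_\beta)[a,b]$ and $q(b,a)=(Q_\beta D_\beta)[b,a]$.
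\end{enumerate}
\end{lemma}
\begin{proof}
In both parts, an entry $1$ of a product gives the required path by concatenation. We prove the converses.

For the first part, use induction on the length of a simple path witnessing $p(a,b)=1$. If the path is not a single edge, let $v$ be its largest inner vertex. Shorter paths witness $p(a,v)=p(v,b)=1$. By induction, $v$ shares a bag with $a$ and a bag with $b$. By~\eqref{eq:top}, the bag $\beta=\tp(v)$ contains $a$ and $b$, and so $(D_\beta U_\beta)[a,b]=1$.

For the second part, let $v$ be the first vertex larger than $a$ on a simple path from $a$ to $b$. Then $p(a,v)=q(v,b)=1$. The first part and~\eqref{eq:top} give $v\in\beta$. The argument for $q(b,a)$ is symmetric. \qed
\end{proof}

These recurrences are monotone, and they are acyclic. A value $p(a,b)$ depends only on $p$-values of pairs with a smaller minimum. A value $q(a,b)$ with $a\ne b$ depends only on $p$-values and on $q$-values of pairs with a larger minimum.

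\begin{lemma}\label{lem:prod}
Suppose that entries of two Boolean matrices of dimension $O(k)$ are cleared in rounds. Their product can be maintained in total time
\begin{enumerate}
\item $O(k^2+k^3/\sqrt{\log n})$, given a table that is built once in $O(n)$ time;
\item $O(k^2\log k+k^3/\log n)$ in expectation, if the rounds are independent of the numbering of the indices.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first bound, cut the matrices into $w\times w$ tiles, where $w=\max(1,\lfloor\frac12\sqrt{\log n}\rfloor)$, and tabulate the products of all possible pairs of tiles. Store each tile product that contributes to the matrix product. For each entry of the result, count the tile products that contribute a $1$ to it. Clearing an entry affects $O(1+k/w)$ tile products. We look them up again and decrease a counter for each bit that has changed. There are $O(k^2)$ entries to clear and $O(k^2(1+k/w))$ bits in the tile products, and each of these changes at most once.

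For the second bound, give each entry of the result a watcher on the intersection of the corresponding row and column, and apply Lemma~\ref{lem:watch}. \qed
\end{proof}

The algorithm stores $p$ and $q$ for all pairs that share a bag, and maintains the three products of each bag. It begins with the graph in which all these pairs are edges, so that all values of $p$ and $q$ are $1$. A preliminary batch deletes the pairs that are not edges of $G$. After each batch the algorithm works in rounds. A round clears, in all bags, every stored value whose recurrence evaluates to $0$, and then updates the products.

By monotonicity, a stored value is never below the true one. When nothing is left to clear, the stored values satisfy the recurrences. By acyclicity they are then the true values.

\smallskip\noindent{\em Running time analysis.}
One pass down the tree links the occurrences of each pair, in $O(k^2)$ time per bag. For $p(a,b)$ we count the terms of its recurrence that equal $1$. Thus each change of a matrix entry causes constant work outside the products. The rounds do not depend on the numberings. The total time per bag is therefore that of Lemma~\ref{lem:prod}. There are $O(n/k)$ bags, and Lemma~\ref{lem:red} gives the following.

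\begin{theorem}\label{thm:small}
Given an MDP with a tree decomposition of width $k$, the MEC decomposition and the ASR set can be computed and maintained under deletions of player-1 edges in deterministic total time $O(nk+nk^2/\sqrt{\log n})$, and in expected total time $O(nk\log k+nk^2/\log n)$.
\end{theorem}

\section{Algorithms for MDPs with Arbitrary Treewidth}\label{sec:large}
We now solve the SCC problem without computing reachability matrices. We first describe a hierarchy of clusters, then the way clusters are repaired, and finally the data structures.

\subsection{The hierarchy}
\begin{lemma}\label{lem:tiers}
There is a power of two $t=k^{O(1)}$, with $t\ge4$, for which the following holds. In $O(n\log n)$ time, $V$ can be partitioned into \emph{tiers} $T_1,\dots,T_h$, where $h=O(\log n/\log k)$, such that each weakly connected component of $G[T_1\cup\dots\cup T_j]$ has at most $t$ vertices in $T_j$.
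\end{lemma}
\begin{proof}
Decompose the tree recursively at centroids. The depth of a bag is the depth of the recursion at which it is removed, and is $O(\log n)$. The depth of a vertex is the least depth of a bag containing it. Let $g=\lceil\log k\rceil$. Each tier consists of the vertices of $g$ consecutive depths, with $T_1$ the deepest.

The bags meeting a connected set of vertices of depth at least $d$ form a subtree that has no bag of depth below $d$. So they lie in one subtree handled at depth $d$ of the recursion. That subtree has fewer than $3^g$ bags of depth below $d+g$, and these contain $O(k3^g)=k^{O(1)}$ vertices. \qed
\end{proof}

We call these components the \emph{regions} of tier $j$, and write $T_{>j}=\bigcup_{j'>j}T_{j'}$. Each tier is handled by $1+\log t$ consecutive \emph{levels}, so there are $L=O(\log n)$ levels. The \emph{terminals} of a level are the vertices of its tier.

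We maintain sets $V=S_1\supseteq S_2\supseteq\dots\supseteq S_{L+1}$, which only grow over time. A level $i$ of tier $j$ receives a set $S_i$ with $T_{>j}\subseteq S_i\subseteq T_j\cup T_{>j}$. It starts with $S_{i+1}=T_{>j}$ and may add vertices of $S_i$ to it. Lemma~\ref{lem:half} will show that the last level of a tier adds nothing. So the next tier receives a set of the required form, and $S_{L+1}=\emptyset$.

Let $\Pi_i$ be the partition of $V$ into the SCCs of $H\setminus S_i$ and the single vertices of $S_i$. Its classes are the \emph{nodes} of level $i$. Thus $\Pi_1$ consists of single vertices, and $\Pi_{L+1}$ consists of the SCCs of $H$.

Between batches, the \emph{clusters} of level $i$ are the SCCs of $H\setminus S_{i+1}$ that contain a terminal. Each lies in a region, so it has at most $t$ terminals. All vertices of $S_i\setminus S_{i+1}$ are terminals, and hence
\begin{equation}\label{eq:pass}
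\text{a class of $\Pi_{i+1}$ that is not a cluster of level $i$ is a class of $\Pi_i$.}
\end{equation}

\subsection{Repairing clusters}
Fix a level $i$, and put
\[\varepsilon=\frac1{10\log t},\qquad \rho=2+\Big\lceil\frac2\varepsilon\ln(1+\log t)\Big\rceil=O(\log k\log\log k).\]
A cluster $K$ is created with a vertex set $K_0$ and afterwards only loses vertices. Let $\mu(K)$ be the number of terminals in $K_0$. At creation, one of these terminals is chosen uniformly at random as the \emph{root} $r$.

The \emph{length} of a path is the number of its vertices in $S_i$, ends included. Unless stated otherwise, $\dist$ is the resulting distance in the current graph $H[K]$. It satisfies the triangle inequality. A vertex $v\in K$ is \emph{far} if $\dist(v,r)>4\rho$ or $\dist(r,v)>4\rho$.

For a terminal $u\in K$ and an integer $a\ge1$, let
\[B_a=\{v\in K:\dist(u,v)\le a\},\qquad \Lambda_a=\{v\in K\cap S_i:\dist(u,v)=a+1\}.\]
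Every edge of $H[K]$ that leaves $B_a$ ends in $\Lambda_a$. Put $\sigma=|K\cap S_i|$ and $b_a=|B_a\cap S_i|$. The \emph{out-ball} of $u$ is the pair $(B_a,\Lambda_a)$ for the least $a$ with
\begin{equation}\label{eq:ball}
|\Lambda_a|\le\varepsilon b_a\big(1+\lfloor\log(\sigma/b_a)\rfloor\big),
\end{equation}
where the right side is $0$ if $b_a=0$. The \emph{in-ball} is defined in the same way in the reversed graph. A ball $(B,\Lambda)$ is \emph{light} if $B$ has at most $\frac34\mu(K)$ terminals.

\begin{lemma}\label{lem:ball}
The out-ball $(B,\Lambda)$ of $u$ exists, and $\dist(u,v)\le\rho$ for all $v\in B\cup\Lambda$. The symmetric statement holds for the in-ball.
\end{lemma}
\begin{proof}
If $b_1=0$, then $\Lambda_1=\emptyset$ and $a=1$ works. Otherwise let $y_a=1+\log(\sigma/b_a)$, so that $1\le y_a\le1+\log t$. If~\eqref{eq:ball} fails for $a$, then
\[b_{a+1}=b_a+|\Lambda_a|>b_a(1+\varepsilon y_a/2)\ge b_a2^{\varepsilon y_a/2},\]
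because $\varepsilon y_a/2\le1$. Hence $y_{a+1}<(1-\varepsilon/2)y_a$. This can happen at most $\frac2\varepsilon\ln(1+\log t)$ times in a row. \qed
\end{proof}

To \emph{release} a set $M\subseteq K$, we remove it from $K$ and compute the SCCs of $H[M\setminus S_{i+1}]$. Each of them that contains a terminal becomes a new cluster of level $i$. To \emph{cut} a ball $(B,\Lambda)$, we add $\Lambda$ to $S_{i+1}$ and release $B\cup\Lambda$.

\begin{algorithm}
\caption{\textsc{Repair}$(K)$}\label{alg:repair}
\begin{algorithmic}[1]
\While{$K$ has a far terminal}
  \State $u:=$ the smallest far terminal
  \State $(B,\Lambda):=$ the out-ball of $u$ if $\dist(u,r)>4\rho$, and its in-ball otherwise
  \State \textbf{if} $(B,\Lambda)$ is light \textbf{then} cut it \textbf{else} call \textsc{Dissolve}$(K)$ and \textbf{return}
\EndWhile
\State release the set of far vertices\label{ln:far}
\Statex
\Procedure{Dissolve}{$K$}
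  \While{$K$ has a terminal, and its smallest terminal has a light ball}\label{ln:test}
    \State cut such a ball
  \EndWhile
  \State release all of $K$\label{ln:all}
\EndProcedure
\end{algorithmic}
\end{algorithm}

After each batch we go through the levels in increasing order. On each level we run Algorithm~\ref{alg:repair} on all clusters, including those created along the way. The initialization is treated as a batch in which each level first creates its clusters by a static SCC computation.

\begin{lemma}\label{lem:correct}
When level $i$ has finished a batch, its clusters are the SCCs of $H\setminus S_{i+1}$ that contain a terminal.
\end{lemma}
\begin{proof}
We claim that the clusters are always disjoint, that each is a union of SCCs of $H\setminus S_{i+1}$, and that they cover all terminals outside $S_{i+1}$. Edge deletions and line~\ref{ln:all} preserve this. So does a cut, because every cycle of $H[K]$ that meets both $B$ and $K\setminus B$ passes through $\Lambda$.

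At line~\ref{ln:far} no terminal is far. A path in $H[K]$ from a vertex $v$ to $r$ has no vertex of $S_i$ before its first terminal $x$. So $\dist(v,r)\le\dist(x,r)\le4\rho$, and likewise for paths from $r$. Thus the far vertices are exactly those outside the SCC of $r$ in $H[K]$. Releasing them preserves the claim and makes no other vertex far. After its repair, a cluster is therefore strongly connected or empty. \qed
\end{proof}

\begin{lemma}\label{lem:half}
Let $X$ be the set of terminals of level $i$ in one region. At all times, $|S_{i+1}\cap X|\le\frac12|S_i\cap X|$.
\end{lemma}
\begin{proof}
Let $N$ be the current size of $S_i\cap X$. By~\eqref{eq:ball}, a cut in this region adds at most $\varepsilon(b+b\log(\sigma/b))$ vertices to $S_{i+1}$, where $b=|B\cap S_i|$. We sum the two terms over all cuts with $b>0$ made so far.

Along the successive clusters of level $i$ that contain a given terminal, $\mu$ does not increase. It drops to at most $\frac34$ of its value whenever the terminal is in the set $B$ of a cut. This happens at most $\log_{4/3}t\le3\log t$ times, so $\sum b\le3N\log t$.

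Let $\Phi$ be the sum of $|K\cap S_i|\log|K\cap S_i|$ over the clusters in the region. Regard the $N$ vertices as entering $S_i$ one at a time. Each raises $\Phi$ by at most $\log t+\log e\le2\log t$. Releases do not raise $\Phi$, and a cut lowers it by at least
\[\sigma\log\sigma-b\log b-(\sigma-b)\log\sigma=b\log(\sigma/b).\]
Since $\Phi\ge0$, we get $\sum b\log(\sigma/b)\le2N\log t$. In total at most $5\varepsilon N\log t=N/2$ vertices have been added. \qed
\end{proof}

Since $|X|\le t$, no terminal survives the $1+\log t$ levels of a tier, as claimed earlier. The next lemma bounds the number of clusters. In particular it shows that each batch ends with probability~1.

\begin{lemma}\label{lem:count}
For every vertex $v$, the expected number of clusters of level $i$ that ever contain $v$ is $O(\log k)$.
\end{lemma}
\begin{proof}
Consider a cluster $K$ and write $\mu=\mu(K)$. Call $K$ \emph{good} if every cluster created by a release from $K$ has at most $\frac34\mu$ terminals. Fix the batches, all random choices on lower levels, and everything that happened on level $i$ before the root of $K$ is drawn. This fixes the graph $H$ and the set $S_i$ that level $i$ sees in every batch. We show that $K$ is good with probability at least $\frac12$.

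In the following definition, distances are taken in $H[K_0]$, so they do not depend on $r$. A vertex $z$ is a \emph{center} in a batch if more than $\frac34\mu$ terminals are within distance $\rho$ from $z$, and more than $\frac34\mu$ terminals are within distance $\rho$ to $z$.

Only light balls are cut, and line~\ref{ln:far} releases no terminal. So $K$ can fail to be good only if \textsc{Dissolve} meets a terminal with no light ball. By Lemma~\ref{lem:ball}, such a terminal is a center. If no batch from the creation of $K$ onwards has a center, then $K$ is good.

Otherwise let $\tau$ be the last batch that has a center $z$. Let $C$ be the set of terminals within distance $\rho$ both from and to $z$ in that batch. Then $|C|>\mu/2$, so it suffices to show that $K$ is good when $r\in C$. For each $x\in C$ choose paths of length at most $\rho$ from $z$ to $x$ and back, and let $W$ be the set of vertices on these paths. In earlier batches the paths exist too, and they are no longer than in batch $\tau$. Hence, up to batch $\tau$ and as long as $W\subseteq K$,
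\[\dist(x,r)\le3\rho\quad\text{and}\quad\dist(r,x)\le3\rho\qquad\text{for all }x\in W.\]
Suppose \textsc{Repair} takes the out-ball $(B,\Lambda)$ of a terminal $u$ with $\dist(u,r)>4\rho$. By Lemma~\ref{lem:ball}, every $x\in B\cup\Lambda$ has $\dist(x,r)>3\rho$. So the ball avoids $W$, and it is light because $C\subseteq W$. In-balls are symmetric, and line~\ref{ln:far} also avoids $W$. By induction, $W$ stays in $K$ and \textsc{Dissolve} is not called up to and including batch $\tau$. Later batches have no center, so $K$ is good.

Each cluster containing $v$ is released from the previous one. Since $1\le\mu\le t$, at most $1+\log_{4/3}t$ of them are good. Each is good with probability at least $\frac12$, whatever the roots of the earlier ones. The bound follows. \qed
\end{proof}

\subsection{Implementation}
Give each vertex the \emph{weight} $\omega(v)=\nu(v)(k/\log n+\log k)$, and let $\omega(M)$ be the total weight of a set $M$. We charge $O(\rho\,\omega(K_0))$ expected time to each cluster.

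Each vertex set kept for a cluster is stored as one bit vector in every bag that the set meets initially. An array indexed by a level and an occurrence of a vertex in a bag leads to these vectors in constant time. A cluster also stores its partition into nodes, which is inherited by the clusters released from it.

\smallskip\noindent{\bf Searches.}
A graph search finds the new neighbors of $v$ by intersecting the rows, or columns, of $v$ with the vectors of allowed and unvisited vertices. It thus spends $O(\omega(v))$ time on each vertex $v$ that it discovers. Growing a ball layer by layer discovers exactly $B\cup\Lambda$ and takes $O(\omega(B\cup\Lambda))$ time. The SCCs of a released set $M$ are found by two depth-first searches~\cite{Sh81} in $O(\omega(M))$ time. Both costs are paid by the vertices that leave the cluster.

In line~\ref{ln:test} we must find a light ball without paying for the other ball. We try the out-ball and then the in-ball with budgets $1,2,4,\dots$, and abandon a search once the discovered weight exceeds the budget. We take the first light ball that fits, at total cost $O(\omega(B\cup\Lambda))$. If neither ball is light, the cost is $O(\omega(K))$, and this happens once per cluster.

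\smallskip\noindent{\bf Passing changes upwards.}
The \emph{parent} of a cluster $K$ of level $i$ is the cluster containing it on the lowest level above $i$ that has one. We find it in constant time by keeping, for each vertex, the $L$-bit set of levels on which the vertex is in a cluster. By~\eqref{eq:pass}, $K$ is a node of its parent, and every node of a cluster with more than one vertex arises in this way.

When level $i$ has finished a batch, we group the vertices that left $K$ by their classes in $\Pi_{i+1}$. New clusters arise only inside old clusters of the same level, so these classes lie in no cluster of the skipped levels. By~\eqref{eq:pass} they are nodes of the parent. We tell the parent that these vertices \emph{move} from their old node into new nodes; the old node keeps the other vertices. A vertex that joins $S_{i+1}$ always moves in this way. Each move of $v$ is seen by just one cluster, and we charge it to the cluster that $v$ left.

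If $K$ has no parent, then it was an SCC of $H$, and the classes are now SCCs of $H$. We intersect the rows and columns of each moved vertex with the old vertex set of $K$ and with the complement of the new class of that vertex. This gives the edges to report, and each edge is found at most twice.

\smallskip\noindent{\bf Distances.}
We describe the distances to $r$; those from $r$ are symmetric. They are not needed in \textsc{Dissolve}. For $0\le a\le4\rho$ we maintain
\[R_a=\{v\in K:\dist(v,r)\le a\},\]
and we put $R_{-1}=\emptyset$. For a node $Z$, let $\ell(Z)=1$ if $Z$ is a vertex of $S_i$, and let $\ell(Z)=0$ otherwise. All vertices of a node have the same distance to $r$. We have $Z\subseteq R_a$ if and only if
\begin{equation}\label{eq:dist}
\text{$r\in Z$ and $\ell(Z)\le a$,\quad or\quad some edge leads from $Z$ to $R_{a-\ell(Z)}\setminus Z$.}
\end{equation}
This monotone system is acyclic. Indeed, the index $a$ drops at vertices of $S_i$, and the other nodes are SCCs of $H\setminus S_i$.

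We proceed as in Section~\ref{sec:small}. Each stored set $R_a$ starts as $K$ and loses the released vertices. At creation, after the deletions and moves of a batch, and after each release, we remove in rounds all nodes for which~\eqref{eq:dist} fails. Distances never decrease, so the stored sets always contain the true ones. When the rounds stop, acyclicity forces equality. Terminals that leave $R_{4\rho}$ are put in a heap, at a cost of $O(\log t)$ each.

It remains to detect when no edge leads from $Z$ to $R\setminus Z$, where $R=R_{a-\ell(Z)}$. Let $Z_0$ be the vertex set of $Z$ when it was created as a node of $K$. The pair $(Z,a)$ owns two kinds of watchers.
\begin{itemize}
\item For each $x\in Z_0$ and each bag $\beta\ni x$, a watcher follows the vertices $y\in R\setminus Z_0$ such that $xy$ is an edge of $H$ stored in $\beta$. It is dropped when $x$ leaves $Z$.
\item When a vertex $y\in R$ moves out of $Z$, we create a watcher for each bag $\beta\ni y$. It follows the vertices $x\in Z$ such that $xy$ is an edge of $H$ stored in $\beta$. It is dropped when $y$ leaves $R$.
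\end{itemize}
Each followed set is an intersection of at most three vectors that only lose bits. An edge from $Z$ to $R\setminus Z$ ends either outside $Z_0$ or in a vertex that has moved out of $Z$. So such an edge exists exactly when some watcher of $(Z,a)$ has a nonempty set, and we keep a count of these watchers.

A vertex $v$ causes $O(\rho\,\nu(v))$ watchers to be created when it enters a new cluster and whenever it moves. The choice of terminals and balls, the distribution of the roots, and the rounds are all defined without reference to the numberings of the bags. We may therefore condition on the whole evolution of the clusters and apply Lemma~\ref{lem:watch}. These watchers cost $O(\rho\,\omega(v))$ in expectation. The same bound pays for creating the bit vectors and for clearing the bits of $v$.

\smallskip\noindent{\em Running time analysis.}
Deleting an edge clears its two bits in the adjacency matrices and alerts the watchers listed there. We process only the clusters that are new, have an alerted watcher, or receive a move; on all others \textsc{Repair} would do nothing. An $L$-bit set of the levels with such clusters lets us skip the other levels.

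The initialization costs $O(nk+L\,\omega(V))$ apart from the charges to clusters. By Lemma~\ref{lem:count}, the expected total time is
\[O\big(nk+L\cdot\log k\cdot\rho\cdot\omega(V)\big)=O\big((nk+n\log n\log k)\log^2k\log\log k\big).\]
If $k\ge\log n\log k$, this is $O(nk\log^2k\log\log k)$. Otherwise $k/\log n<\log k$, and Theorem~\ref{thm:small} gives expected time $O(nk\log k)$.

We can also replace the bit vectors by adjacency lists and membership flags. A watcher then scans the list of its vertex once, and no matrices are built. The same analysis applies with $\omega(v)=1+\deg(v)$, so that $\omega(V)=O(m)$, and without the term $nk$. Together with Lemma~\ref{lem:red}, this proves our main result.

\begin{theorem}\label{thm:main}
Given an MDP with a tree decomposition of width $k$, the MEC decomposition and the ASR set can be computed and maintained under deletions of player-1 edges by a Las Vegas algorithm in expected total time $O(nk\log^2k\log\log k)$. Given a compact decomposition, this can also be done in expected total time $O(m\log n\log^2k\log\log k)$.
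\end{theorem}

For the lower bound, take $\Theta(n/k)$ disjoint complete graphs on $k$ player-1 vertices each, and a target that belongs to every bag. Redirecting any one edge to the target changes the ASR set. So every algorithm reads $\Omega(nk)$ entries of the adjacency lists in expectation.

\section{Algorithms for Sparse MDPs and Extensions}
We first use the algorithm of Section~\ref{sec:small} to obtain deterministic bounds in terms of $m$. We then turn to component identifiers and parity objectives.

\subsection{Sparse MDPs}
We use the data structure of Łącki~\cite{La13}, in the form stated in~\cite[Section~4.2]{CL13}. Given a decomposition of width $k$, it solves the SCC problem and maintains an array of SCC identifiers in deterministic total time $O(mk\log n)$. If $n<k^2$, this is already $O(mk\log k)$. So assume $n\ge k^2$.

By Frederickson's result, the compact decomposition splits into $O(n/k^2)$ \emph{pieces} of at most $k$ bags, each adjacent to at most three others. For a piece $P$, let $H_P$ consist of its $O(k^2)$ vertices and the edges of $H$ stored in its bags. Let $m_P$ be the initial number of these edges. The \emph{boundary} $\partial P$ is the set of the $O(k)$ vertices that $P$ shares with other pieces. We maintain two further kinds of graphs, both of which only lose edges.
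\begin{itemize}
\item The graph $H^*$ has an edge $ab$ whenever $a,b\in\partial P$ and $a$ reaches $b$ in $H_P$, for some piece $P$.
\item The graph $H_P^+$ is $H_P$ with an added edge $ab$ for all $a,b\in\partial P$ such that $a$ reaches $b$ in $H^*$.
\end{itemize}
A path can change pieces only at boundary vertices. So $H^*$ preserves reachability among boundary vertices, and $H_P^+$ preserves reachability among the vertices of $P$. Thus an edge of $H_P$ is internal in $H$ exactly when it is internal in $H_P^+$.

\smallskip\noindent{\em Running time analysis.}
The sets $\partial P$ form a tree decomposition of $H^*$ with $O(n/k^2)$ bags. The algorithm of Section~\ref{sec:small} therefore maintains the added edges of all graphs $H_P^+$ in time $O(n+nk/\sqrt{\log n})$. Each $H_P^+$ has a decomposition of width $O(k)$, obtained by adding $\partial P$ to the bags of $P$. So Łącki's structure handles $H_P$ and $H_P^+$ in time $O((m_P+k^2)k\log k)$.

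It remains to maintain the vertices reachable in $H_P$ from each $a\in\partial P$. For every SCC of $H_P$ we count the edges entering it from other reachable SCCs. An SCC not containing $a$ becomes unreachable when its count is zero. When an SCC splits, we correct the counts by scanning the edges at all parts except a largest one. Each edge is scanned $O(\log k)$ times for each $a$. Summing over all sources and pieces gives $O(mk\log k)$.

If $k\le\log^{1/4}n$, we replace the data structures inside the pieces by a table. A piece is described by its tree, the identifications between vertices of adjacent bags, its boundary, its adjacency matrices and its added edges. These are $O(k^3)=O(\log^{3/4}n)$ bits, which can be set in $O(m_P+k^2)$ time. In $O(n)$ time we tabulate, for every description, the reachable boundary pairs of $H_P$ and the internal edges of $H_P^+$. A deletion in a piece then takes constant time, plus constant time for each change in these answers. The total is $O(m)$.

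\begin{theorem}\label{thm:sparse}
Given an MDP with a compact tree decomposition, the MEC decomposition and the ASR set can be computed and maintained under deletions of player-1 edges in deterministic total time $O(mk\log k)$. If $k\le\log^{1/4}n$, total time $O(m)$ suffices.
\end{theorem}

\subsection{Extensions}\label{sec:ext}
\noindent{\bf Component identifiers.}
The decremental algorithm of~\cite{CL13} keeps an array that names the component of each vertex. Such an array needs $\Omega(n\log n)$ changes already on a bidirected path whose parts are repeatedly halved. Theorems~\ref{thm:small} and~\ref{thm:main} provide the array with $O(n\log n)$ additional time, as follows.

In Section~\ref{sec:large}, each class that leaves a cluster without a parent gets a new identifier. In Section~\ref{sec:small}, the proof of Lemma~\ref{lem:rec} shows that each vertex $v$, unless it is the largest of its SCC, has a larger vertex of its SCC in $\tp(v)$. Let $v$ point to the first such vertex. The pointer advances $O(k)$ times in total, and the pointers form one tree for each SCC. When an SCC splits, we traverse its new trees in lockstep until at most one is unfinished, and rename the finished ones. A renamed vertex lies in a part of at most half the old size, so it is renamed $O(\log n)$ times.

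For fixed $k$ the additional term can be avoided. Holm and Rotenberg~\cite{HR18} maintain connectivity under deletions, in graphs excluding a fixed minor, in linear total time and with constant query time. Applied to the marked edges, their structure tells in constant time whether two vertices lie in the same MEC.

\smallskip\noindent{\bf Parity objectives.}
Let the vertices have priorities in $\{0,\dots,n\}$. A play is won if the largest priority seen infinitely often is even. The almost-sure winning set is the ASR set of the union of the end-components whose largest priority is even~\cite{CY95,dA97}.

Run the algorithm of Lemma~\ref{lem:red} and go through the priorities in decreasing order. At an even priority, record the vertices of that priority that lie on a marked edge. At every priority, then discard its vertices. The proof of Lemma~\ref{lem:red} applies to the end-components that avoid the vertices discarded in this way. So each recorded vertex lies in a winning end-component, and each winning end-component contains a recorded vertex. The winning set is therefore the ASR set of the recorded vertices. All our static bounds thus hold for parity objectives, whatever the number of priorities.

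\smallskip\noindent{\em Concluding remarks.}
We attain the optimal bound $O(nk)$ only for $k=O(\sqrt{\log n})$, and the bound $O(m)$ only for $k\le\log^{1/4}n$. For larger $k$, a factor of at most $O(\log^2k\log\log k)$ separates our upper bound from $\Omega(nk)$, and the algorithm uses both randomization and word operations. We leave open whether deterministic time $O(nk)$ is possible for all $k$, and whether the time per edge can be made polylogarithmic in $k$ alone.

\appendix
\section*{Appendix}
\section{Proof of Lemma~\ref{lem:compact}}
Root the tree. Replace each bag with more than two children by a path of copies, so that every bag has at most two children. If a bag is the highest bag of several vertices, insert above it a path of bags in which these vertices are dropped one at a time. There are still $O(n)$ bags of size at most $k+1$, and each is now the highest bag of at most one vertex.

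Apply Frederickson's partition with $z=k$, and replace each subtree by the union of its bags. This gives a tree decomposition with $O(n/k)$ bags and maximum degree at most $3$. A vertex in the union of a subtree either lies in the highest bag of that subtree or has its own highest bag inside the subtree. Each union therefore has at most $2k+1$ vertices. All steps take $O(nk)$ time. \qed

\end{document}
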